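# A Pohozaev nonexistence theorem for the $N$-Laplace equation with exponential nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $-\Delta_Nu=\lambda f(u)$ with zero boundary values in a strictly star-shaped domain of $\mathbb R^N$, $N\ge3$. We determine the growth of $f$ that rules out solutions for small $\lambda$. For model nonlinearities behaving like $t^ae^{t^p}$ at infinity, this happens exactly when $p>N/(N-1)$, or $p=N/(N-1)$ and $a\le-1$. In the supercritical case we also prove uniqueness for small $\lambda$ when $f(0)>0$, and we show that large solutions converge to singular solutions of finite energy. No symmetry or energy bound is assumed.

**Keywords:** $N$-Laplace equation; Trudinger–Moser growth; Pohozaev identity; singular solutions.

**Mathematics Subject Classification:** 35J92, 35B33, 35B09.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded $C^2$ domain which is strictly star-shaped, that is, $x\cdot\nu>0$ on $\partial\Omega$. For $\lambda>0$ we study

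$$(P_\lambda)\qquad -\Delta_Nu=\lambda f(u),\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .$$

A *solution* is a bounded weak solution. It belongs to $C^{1,\theta}(\overline\Omega)$ for some $\theta>0$ [13, 18]. Put $N'=N/(N-1)$, $F(t)=\int_0^tf$ and $\phi=f/F$. Our standing hypotheses are:

$(f_1)$ $f\in C[0,\infty)$ and $f>0$ on $(0,\infty)$;

$(f_2)$ $\phi$ is nondecreasing on $[t_0,\infty)$ for some $t_0>0$.

Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta_N$. Up to Trudinger–Moser growth, existence is known from the work of Adimurthi [1] and do Ó [7].

**Theorem 1.1** ([7]). *Assume $(f_1)$, that $f(t)t^{1-N}\to1$ as $t\to0$, and that $F\le Cf$ for large $t$. Assume also that, as $t\to\infty$, either $t^{-N'}\log f(t)\to0$, or $t^{-N'}\log f(t)\to1$ and $tf(t)e^{-t^{N'}}\to\infty$. Then $(P_\lambda)$ has a solution for every $\lambda\in(0,\lambda_1)$.*

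Three questions arise about faster growth.

*(Q1) Is the growth in Theorem 1.1 the true limit for existence with small $\lambda$ in a star-shaped domain?*

*(Q2) If $f(0)>0$ and $f$ grows faster, is the solution unique for small $\lambda$?*

*(Q3) What is the limit of a sequence of solutions whose maxima tend to infinity?*

For the $q$-Laplacian with $q<N$, the analogue of (Q1) is answered by the theorem of Pohozaev [15] and its extension by Guedda and Véron [11]. For $q=2<N$, see Schaaf [16] on (Q2), and Merle and Peletier [14] on (Q3) in a ball. When $q=N$, the gradient term drops out of the Pohozaev identity and the classical argument gives no contradiction.

In a ball one can use ODE methods. Atkinson and Peletier [2] developed a shooting analysis in dimension two. De Figueiredo and Ruf [4] proved radial nonexistence in the disc for $f(t)=Kt^{-1}e^{t^2}$ at infinity with $K$ small. For the $N$-Laplacian, Ghergu, Giacomoni and Prashanth [9], building on [10], combined a lower bound on the radius of the ball with a limiting procedure to construct radial singular solutions.

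Recent nonradial work concerns the plane. Hu, Wu and Zou [12] and Chen, Luo, Peng and Zhong [3] prove uniform bounds in simply connected domains for growth up to $e^{t^2}$. Del Pino, Guerra and Musso [6] construct bubble towers for $te^{t^{2+\varepsilon}}$. These papers rely on Green's function, and [3, 12] also on the Riemann map. For $N\ge3$ we know of no answer to (Q1)–(Q3) in a domain other than a ball.

**Definition 1.2.** For $S\ge0$ let

$$\Theta_S(t)=F(t)\,\phi(t)^N\exp\Big(-\frac{(t-S)\,\phi(t)}{N'}\Big).$$

We say that $f$ satisfies $(A_S)$ if $\Theta_S$ is bounded on $[t_0,\infty)$. We call $f$ *supercritical* if

$$\liminf_{t\to\infty}\frac{tf(t)}{F(t)\log F(t)}>N'.$$

A supercritical $f$ satisfies $(A_S)$ for every $S$. Indeed, for some $q>N'$ and large $t$ we have $\log\Theta_S\le\phi\,\big(t/q-(t-S)/N'+N\big)\le0$.

We answer (Q1) in Theorem 4.1: if $(A_0)$ holds and $f(t)=O(t^{N-1})$ at $0$, then $(P_\lambda)$ has no solution for small $\lambda$. This is sharp, including the borderline case. For

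$$f(t)=t^{N-1}(1+t)^be^{t^p},\qquad p\ge1,\ b\in\mathbb R,\tag{1.1}$$

solutions exist for arbitrarily small $\lambda$ **if and only if** $p<N'$, or $p=N'$ and $b>-N$ (Corollary 4.5).

Theorem 5.1 answers (Q2) under $(A_S)$ with any $S>0$. Theorem 6.1 answers (Q3) for supercritical $f$: along a subsequence, the limit is a solution in $W_0^{1,N}(\Omega)$ which blows up on a nonempty compact set of zero capacity.

The method starts from the idea used in [9], which goes back to [2]. There the radial equation is written for $y=u$ in the Emden–Fowler variable $N\log(N/r)$, and an energy functional gives $y'\,(\log f)'(y)\le N'$. Thus $y$ can reach a large height only over a long interval. We define an Emden–Fowler variable for nonradial solutions by following nested components of superlevel sets. The main new estimate, Theorem 3.1, shows that the radial Pohozaev relation holds along these components up to an integrable error. This suffices to recover an integrated form of the slope bound. Masses of superlevel components also appear, in the plane, in [3].

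The proofs remain valid for $N=2$. We do not treat sign-changing solutions, and we do not decide whether the singular set in Theorem 6.1 is finite.

## 2. Some preliminary estimates

Sections 2 and 3 use only $(f_1)$. Let $u$ be a solution, extended by zero, and let $\omega_N$ be the area of the unit sphere. For Borel sets $E\subset\Omega$ put

$$\mu(E)=\frac{\lambda}{\omega_N}\int_Ef(u),\qquad m(E)=\frac{NN'\lambda}{\omega_N}\int_EF(u),\qquad \kappa(E)=\mu(E)^{\frac1{N-1}}.$$

A *component at level* $s\ge0$ is a connected component of $\{u>s\}$. The only component at level $0$ is $\Omega$. Let $D_s(x)$ be the component at level $s$ containing $x$, with $D_s(x)=\emptyset$ if $s\ge u(x)$. Write

$$\kappa_x(s)=\kappa(D_s(x)),\qquad m_x(s)=m(D_s(x)).$$

Since $D_s(x)=\bigcup_{\sigma>s}D_\sigma(x)$, both functions are nonincreasing and right-continuous in $s$, and lower semicontinuous in $(x,s)$.

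The complement of $\Omega$ is connected and unbounded. Hence a sphere contained in $\Omega$ bounds a ball contained in $\Omega$, and the minimum principle gives

$$u>s\ge0\ \text{ on }\partial B\quad\Longrightarrow\quad u>s\ \text{ in }\overline B\qquad\text{for every ball }B.\tag{2.1}$$

We use the Pohozaev identity in the form proved for $C^1(\overline\Omega)$ weak solutions by Degiovanni, Musesti and Squassina [5]. For every $X\in C^1(\overline\Omega;\mathbb R^N)$,

$$\frac1{N'}\int_{\partial\Omega}|\nabla u|^NX\cdot\nu=\int_\Omega|\nabla u|^{N-2}\langle DX\,\nabla u,\nabla u\rangle+\Big(\lambda F(u)-\frac{|\nabla u|^N}N\Big)\operatorname{div}X.\tag{2.2}$$

**Proposition 2.1.** *(i) We have $\kappa(\Omega)^N\le C_\Omega\,m(\Omega)$, where $C_\Omega$ depends only on $\Omega$.*

*(ii) Let $B=B_r(x)$ with $\overline B\subset\Omega$, and let $\mathcal E=\frac r{\omega_N}\int_{\partial B}|\nabla u|^N$. Then*

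$$\kappa(B)^N\le\mathcal E\qquad\text{and}\qquad m(B)\ge2\kappa(B)^N-\mathcal E.$$

*Proof.* (i) Taking $X(x)=x$ in (2.2) gives $\int_{\partial\Omega}|\nabla u|^Nx\cdot\nu=\omega_Nm(\Omega)$. Also $\omega_N\mu(\Omega)=\int_{\partial\Omega}|\nabla u|^{N-1}$. Apply Hölder's inequality and $\min_{\partial\Omega}x\cdot\nu>0$.

(ii) Let $\langle\cdot\rangle$ denote the mean over $\partial B$, and put $\xi=r|\nabla u|$, $\eta=-r\,\partial_ru$ and $k=\kappa(B)$. Then $\langle\xi^N\rangle=\mathcal E$. The divergence theorem gives $\langle\xi^{N-2}\eta\rangle=k^{N-1}$, so $k^N\le\mathcal E$ by Hölder's inequality.

In (2.2) take $X(y)=\chi(|y-x|)(y-x)$, and let the cutoff $\chi$ tend to the indicator function of $[0,r]$. Dropping the nonnegative boundary integral of $F(u)$, we get

$$\frac{m(B)}{N'}\ge\langle\xi^{N-2}\eta^2\rangle-\frac{\mathcal E}N.$$

Now use $\eta^2\ge2k\eta-k^2$ and $k^2\xi^{N-2}\le\frac2Nk^N+\frac{N-2}N\xi^N$. The right-hand side is then at least $(2k^N-\mathcal E)/N'$. ∎

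The next estimate is a form of Talenti's comparison [17].

**Proposition 2.2.** *Let $D$ be a component at level $s$, and let $a\ge s$ and $h>0$. Then*

$$\int_{D\cap\{a\le u<a+h\}}|\nabla u|^N\le\omega_Nh\,\kappa(D)^{N-1},\tag{2.3}$$

$$|D\cap\{u>s+h\}|\le e^{-Nh/\kappa(D)}|D|.\tag{2.4}$$

*Proof.* For (2.3), test the equation with $v=\min\{(u-a)_+,h\}\chi_D$.

For (2.4), take $a=s$ and assume that $D\cap\{u>s+h\}$ is nonempty. The Schwarz symmetrization of $v$ falls from $h$ to $0$ across an annulus whose radii have ratio $e^\ell$, where $e^{N\ell}=|D|/|D\cap\{u>s+h\}|$. By the Pólya–Szegő and Hölder inequalities, $\int|\nabla v|^N\ge\omega_Nh^N\ell^{1-N}$. Together with (2.3), this gives $\ell\ge h/\kappa(D)$. ∎

Morrey's inequality on the $(N-1)$-dimensional sphere provides a constant $c_N$ such that every Lipschitz function $v$ on $\partial B_r$ satisfies

$$\big(\operatorname{osc}_{\partial B_r}v\big)^N\le c_N\,\frac r{\omega_N}\int_{\partial B_r}|\nabla v|^N.\tag{2.5}$$

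As in Gehring's work on rings [8], this lets us separate components by spheres. Fix $L_0=\max\{3,2c_N\}$ and $L=3L_0$.

**Proposition 2.3.** *Let $s<u(x)$ and $r(s)=\operatorname{dist}(x,\partial D_s(x))$. If $h\ge L\kappa_x(s)$, then $D_{s+h}(x)\subset B_{r(s)/e}(x)$.*

*Proof.* We may assume $s+h<u(x)$. Let $R(\sigma)=\sup_{y\in D_\sigma(x)}|y-x|$, and let $\varrho(\sigma)$ be the radius of a ball with the volume of $D_\sigma(x)$. Then $r\le\varrho\le R$. Put $d=h/3$. We claim that

$$R(\sigma+d)\le e\,r(\sigma)\qquad\text{for }s\le\sigma<u(x)-d.$$

Suppose $r(\sigma)<r<R(\sigma+d)$. The sphere $\partial B_r(x)$ meets the connected set $D_{\sigma+d}(x)$. By (2.1) it also meets the complement of $D_\sigma(x)$. Hence $v=\min\{u-\sigma,d\}\chi_{D_\sigma(x)}$ has oscillation $d$ on this sphere. Integrating (2.5) against $dr/r$ and using (2.3), we get

$$\log\frac{R(\sigma+d)}{r(\sigma)}\le c_N\Big(\frac{\kappa_x(\sigma)}d\Big)^{N-1}\le1.$$

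This proves the claim. Applying it twice, with (2.4) in between, gives

$$R(s+3d)\le e\,\varrho(s+2d)\le e^{1-L_0}\varrho(s+d)\le e^{2-L_0}r(s)\le r(s)/e.\qquad∎$$

For a component $D$ at level $s$ and $x\in D$, define the *Emden–Fowler variable*

$$\tau_D(x)=N\int_s^{u(x)}\frac{d\sigma}{\kappa_x(\sigma)}\in(0,\infty].$$

If $u$ is radial and $D=B_R(0)$, then $\kappa_x(u(r))=r|u'(r)|$, so $\tau_D(x)=N\log(R/|x|)$. In general, $\tau_D$ obeys the same bound on its distribution as this function.

**Proposition 2.4.** *For every $T\in\mathbb R$, $\ |\{x\in D:\tau_D(x)>T\}|\le e^{-T}|D|$.*

*Proof.* For $\delta>0$ let $\tau^\delta_D(x)=N\sum_i\delta/\kappa_x(s+i\delta)$, where the sum runs over $i\ge0$ with $s+(i+1)\delta<u(x)$. We first prove the bound for $\tau_D^\delta$, for all $D$ and $T$. We use induction on an integer $n\ge1$ with $\sup_Du\le s+n\delta$.

The case $T<0$ is trivial, so let $T\ge0$. The function $\tau_D^\delta$ vanishes where $u\le s+\delta$, which settles $n=1$. On each component $D'\subset D$ at level $s+\delta$ we have $\tau^\delta_D=N\delta/\kappa(D)+\tau^\delta_{D'}$. The induction hypothesis and (2.4) give

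$$|\{\tau^\delta_D>T\}|\le e^{-T+N\delta/\kappa(D)}\sum_{D'}|D'|\le e^{-T}|D|.$$

As $\delta\to0$, the lower Riemann sums $\tau_D^\delta$ converge pointwise to $\tau_D$. Fatou's lemma completes the proof. ∎

## 3. A Pohozaev inequality along superlevel sets

For a radial solution, the Pohozaev identity gives $\kappa_x(s)^N\le m_x(s)$. The goal of this section is the following substitute.

**Theorem 3.1.** *There is $A=A(N)\ge1$ such that, for all $x\in\Omega$ and $0\le a<u(x)$,*

$$\int_a^{u(x)}\big(\kappa_x(s)^N-m_x(s)\big)_+\,ds\le A\,\kappa_x(a)^{N+1}.$$

*Proof.* All balls are centred at $x$. Put

$$h=L\kappa_x(a),\qquad s_j=a+jh,\qquad D_j=D_{s_j}(x),\qquad\kappa_j=\kappa(D_j),\qquad I=h\sum_{j\ge0}\kappa_j^{N-1}.$$

Only finitely many $D_j$ are nonempty. For these, let $r_j=\operatorname{dist}(x,\partial D_j)$, and let $\varrho_j\ge r_j$ be the radius of a ball of volume $|D_j|$. By Proposition 2.3,

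$$D_{j+1}\subset B_{r_j/e}.\tag{3.1}$$

For $0<r<r_0$ define $k(r)=\kappa(B_r)\le\kappa_0$ and

$$\sigma(r)=\min_{\overline B_r}u=\min_{\partial B_r}u,\qquad \mathcal E(r)=\frac r{\omega_N}\int_{\partial B_r\cap\{u<\sigma(r)+h\}}|\nabla u|^N.$$

The truncation in $\mathcal E$ discards the energy of any high peaks that the sphere may cross.

*Step 1: For every $r<r_0$,*

$$\big(k(r)^N-m(B_r)\big)_+\le\mathcal E(r)-k(r)^N.\tag{3.2}$$

If $\mathcal E(r)\ge2\kappa_0^N$, the right-hand side is at least $k(r)^N$, and (3.2) holds. Otherwise, (2.5) shows that the oscillation of $\min\{u,\sigma(r)+h\}$ on $\partial B_r$ is at most $(2c_N)^{1/N}\kappa_0<h$. Then $u<\sigma(r)+h$ on the whole sphere, and (3.2) follows from Proposition 2.1(ii).

*Step 2: We have $\int_0^{r_0}\mathcal E(r)\,\frac{dr}r\le I+h\kappa_0^{N-1}$.*

The left-hand side equals $\omega_N^{-1}\int_Z|\nabla u|^N$, where

$$Z=\{y\in B_{r_0}:u(y)<\sigma(|y-x|)+h\}\subset D_0.$$

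Suppose $y\in Z$ and $s_j\le u(y)<s_{j+1}$ with $j\ge1$. Then $\sigma(|y-x|)>s_{j-1}$. So the closed ball of radius $|y-x|$ lies in $D_{j-1}$, and in particular $y\in D_{j-1}$. By (2.3), these points contribute at most $h\kappa_{j-1}^{N-1}$. The points with $u<s_1$ contribute at most $h\kappa_0^{N-1}$. Summing over $j$ proves the step.

*Step 3: We have $\int_0^{r_0}k(r)^N\,\frac{dr}r\ge I-3N'h\kappa_0^{N-1}$.*

Let $j\ge1$ with $D_{j+2}\neq\emptyset$. By (3.1), the interval $(\varrho_{j+1},\varrho_j)$ lies in $(0,r_0)$, and $D_{j+2}\subset B_r$ for every $r$ in it. By (2.4), its $dr/r$-measure is at least $h/\kappa_j$. These intervals are disjoint, and Young's inequality gives

$$\frac{\kappa_{j+2}^N}{\kappa_j}\ge N'\kappa_{j+2}^{N-1}-(N'-1)\kappa_j^{N-1}.$$

The right-hand side is nonpositive when $D_{j+2}=\emptyset$, so we may sum it over all $j\ge1$. Hence

$$\int_0^{r_0}k(r)^N\,\frac{dr}r\ge N'\big(I-3h\kappa_0^{N-1}\big)-(N'-1)I,$$

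which is the claim.

*Step 4: Passing from radii to levels.*

Since $N'\le2$, Steps 1–3 give

$$\int_0^{r_0}\big(k(r)^N-m(B_r)\big)_+\frac{dr}r\le7L\kappa_0^N.\tag{3.3}$$

If $D_{j+1}\ne\emptyset$, let $J_j=(r_{j+1}/e,\,r_{j+1})$. By (3.1), these intervals are disjoint subsets of $(0,r_0)$, each of $dr/r$-measure one. Moreover $D_{j+2}\subset B_r\subset D_{j+1}$ for $r\in J_j$. Therefore, for $s_j\le s<s_{j+1}$,

$$\big(\kappa_x(s)^N-m_x(s)\big)_+\le\kappa_j^N-\kappa_{j+2}^N+\int_{J_j}\big(k(r)^N-m(B_r)\big)_+\frac{dr}r.$$

If $D_{j+1}=\emptyset$, the same inequality holds without the integral. Integrate in $s$, sum over $j$ and use (3.3). The theorem follows with $A=L(2+7L)$. ∎

The following consequence is needed only in Section 6.

**Corollary 3.2.** *There is $C=C(N)$ such that*

$$\int_\Omega|\nabla u|^N\le N'\lambda\int_\Omega F(u)\,\tau_\Omega+C\,\kappa(\Omega)^N.$$

*Proof.* Fix $x\in\Omega$, and let $a_j$ be the least $s\ge0$ with $\kappa_x(s)\le2^{-j}\kappa(\Omega)$. The intervals $[a_j,a_{j+1})$ cover $[0,u(x))$, and $\kappa_x>2^{-j-1}\kappa(\Omega)$ on the $j$-th one. By Theorem 3.1,

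$$\int_{a_j}^{a_{j+1}}\Big(1-\frac{m_x}{\kappa_x^N}\Big)_+ds\le2^{N-j}A\,\kappa(\Omega).$$

Summing over $j$ gives

$$u(x)\le\int_0^{u(x)}\frac{m_x(s)}{\kappa_x(s)^N}\,ds+2^{N+1}A\,\kappa(\Omega).$$

We integrate this against $d\mu(x)$. For fixed $s$, summing over the components $D$ at level $s$,

$$\int_{\{u>s\}}\frac{m_x(s)}{\kappa_x(s)^N}\,d\mu(x)=\sum_D\frac{m(D)}{\kappa(D)}=\int_{\{u>s\}}\frac{dm(y)}{\kappa_y(s)}.$$

By Tonelli's theorem, $\int u\,d\mu\le\frac1N\int\tau_\Omega\,dm+C\kappa(\Omega)^N$. Finally, $\int|\nabla u|^N=\omega_N\int u\,d\mu$. ∎

## 4. Nonexistence for small $\lambda$

We now answer (Q1).

**Theorem 4.1.** *Assume $(f_1)$, $(f_2)$, $(A_0)$, and $f(t)=O(t^{N-1})$ as $t\to0$. Then there is $\lambda_*=\lambda_*(\Omega,f)>0$ such that $(P_\lambda)$ has no solution for $0<\lambda<\lambda_*$.*

The proof rests on three lemmas. For $k>0$ let $W_k=(NN'F-kf)_+$. Every Borel set $E\subset\Omega$ then satisfies

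$$m(E)\le k\,\mu(E)+\frac\lambda{\omega_N}\int_EW_k(u).\tag{4.1}$$

**Lemma 4.2.** *Assume $(f_2)$ and $(A_0)$. Then $\phi(t)\to\infty$ as $t\to\infty$. Moreover, uniformly over all solutions, $\kappa(\Omega)$ is bounded for bounded $\lambda$ and tends to $0$ as $\lambda\to0$.*

*Proof.* If $\phi\to\ell\in(0,\infty)$, then $\log F\sim\ell t$ and $\log\Theta_0\sim\ell t/N$. This contradicts $(A_0)$. Hence $\phi\to\infty$, and each $W_k$ is bounded. Proposition 2.1(i) and (4.1) give

$$\kappa(\Omega)^N\le C_\Omega\Big(k\,\kappa(\Omega)^{N-1}+\frac{\lambda|\Omega|}{\omega_N}\sup W_k\Big).$$

Since $k>0$ is arbitrary, both assertions follow. ∎

For $s\ge0$ and $k>0$ set

$$\Psi_s(k)=k^{-N}\sum_{j\ge0}(j+2)\,e^{-Nj}\max_{[s+jk,\,s+(j+1)k]}W_k.$$

The next lemma takes the place of the radial slope bound.

**Lemma 4.3.** *For each $\varepsilon\in(0,1)$ there is $\delta=\delta(N,\varepsilon)>0$ with the following property. Let $D$ be a component at level $s$ and let $\rho\ge\kappa(D)$. If*

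$$\lambda|D|\,\Psi_s(k)\le\delta\qquad\text{for all }k\in[\varepsilon\rho,\rho],$$

*then $m(D)\le2\varepsilon\rho^N$.*

*Proof.* For $k\in[\varepsilon\rho,\rho]$ consider the continuous function

$$z(k)=\frac{\lambda}{\omega_Nk^{N+1}}\int_D(u-s+k)\,W_k(u).$$

Fix $x\in D$ and apply (4.1) to $E=D_\sigma(x)$, for $s\le\sigma<u(x)$. This gives

$$\kappa_x(\sigma)^{N-1}\big(\kappa_x(\sigma)-k\big)_+\le\big(\kappa_x(\sigma)^N-m_x(\sigma)\big)_++\frac\lambda{\omega_N}\int_{D\cap\{u>\sigma\}}W_k(u).$$

By Theorem 3.1 and Tonelli's theorem,

$$\int_s^{u(x)}\kappa_x^{N-1}(\kappa_x-k)_+\,d\sigma\le A\rho^{N+1}+k^{N+1}z(k).$$

For every $\kappa>0$ we have $\kappa^{-1}\ge k^{-1}-k^{-N-1}\kappa^{N-1}(\kappa-k)_+$. Consequently,

$$\tau_D(x)\ge\frac{N(u(x)-s)}k-B(k),\qquad B(k):=N\big(A\varepsilon^{-N-1}+z(k)\big).\tag{4.2}$$

Proposition 2.4 now yields $|D\cap\{u>s+jk\}|\le e^{B(k)-Nj}|D|$. Splitting $D$ into the sets where $s+jk<u\le s+(j+1)k$, we obtain

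$$z(k)\le\frac{\lambda|D|\,\Psi_s(k)}{\omega_N}\,e^{B(k)}\le\frac{\delta}{\omega_N}\,e^{B(k)}.\tag{4.3}$$

For $k=\rho$ we have $\kappa_x\le k$ on $[s,u(x))$. In that case (4.2), and hence (4.3), hold with $0$ in place of $B(k)$.

Choose $\delta=\frac12\omega_N\exp\big(-N(A\varepsilon^{-N-1}+1)\big)$. Then $z(\rho)\le\frac12$, and (4.3) excludes $z(k)=1$ for every $k\in[\varepsilon\rho,\rho]$. By continuity, $z(\varepsilon\rho)<1$. Using (4.1) with $k=\varepsilon\rho$, we conclude that

$$m(D)\le k\rho^{N-1}+k^Nz(k)\le2\varepsilon\rho^N.\qquad∎$$

**Lemma 4.4.** *Assume $(f_2)$ and $(A_S)$ for some $S\ge0$. There is $C=C(N,f,S)$ such that*

$$\Psi_s(k)\le Ck^{-N}\qquad\text{for }0\le s\le S,\ 0<k\le1.$$

*If in addition $f(t)=O(t^{N-1})$ as $t\to0$, then $\Psi_0(k)\le C$ for $0<k\le1$.*

*Proof.* Enlarge $t_0$ so that $t_0\ge S+1$. Note that $\Theta_s\le\Theta_S\le C$ on $[t_0,\infty)$. Put $\alpha=N/k$ and $\beta=(1+N')/2\in(1,N')$, so that

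$$W_k=NN'F\Big(1-\frac{\phi}{N'\alpha}\Big)_+\quad\text{on }(0,\infty).$$

For $j\ge0$, let $\xi_j$ maximize $W_k$ on $[s+jk,s+(j+1)k]$. Then $Nj\le\alpha(\xi_j-s)\le N(j+1)$. We split the nonzero terms of

$$k^N\Psi_s(k)=\sum_j(j+2)e^{-Nj}W_k(\xi_j)$$

into three groups.

*(a) $\xi_j\le t_0$.* Here $W_k(\xi_j)\le NN'F(\xi_j)\le C$, so these terms sum to at most $C$. If $s=0$ and $f(t)=O(t^{N-1})$, then $F(\xi_j)\le C(j+1)^Nk^N$, and they sum to at most $Ck^N$.

*(b) $\xi_j>t_0$ and $\phi(\xi_j)\le\beta\alpha$.* The bounds $\Theta_s\le C$ and $\phi\ge\phi(t_0)>0$ give $F(\xi_j)\le Ce^{Nj\beta/N'}$. Also $(j+1)k\ge\xi_j-s>1$. These terms therefore sum to at most

$$C\sum_{j>1/k-1}(j+2)\,e^{-N(1-\beta/N')j}\le Ck^N.$$

*(c) $\xi_j>t_0$ and $\beta\alpha<\phi(\xi_j)<N'\alpha$.* Let $\gamma$ be the first point of $[t_0,\infty)$ at which $\phi=N'\alpha$. It exists by Lemma 4.2, and $\gamma>\xi_j$. Put

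$$\zeta_j=(\xi_j-s)\Big(\alpha-\frac{\phi(\xi_j)}{N'}\Big)>0,\qquad G(t)=F(t)e^{-\alpha(t-s)}.$$

Since $\xi_j-s>1\ge k$, we have $j+2\le3(\xi_j-s)/k$. So the $j$-th term is at most $C\zeta_jG(\xi_j)$.

The bound $\Theta_s\le C$ gives $G(\xi_j)\le Ck^Ne^{-\zeta_j}$ and $G(\gamma)\le Ck^N$. On $[\xi_j,\gamma]$ we have $(\log G)'=\phi-\alpha\ge(\beta-1)\alpha$. Hence also

$$G(\xi_j)\le Ck^Ne^{-(\beta-1)\alpha(\gamma-\xi_j)}.$$

Taking the geometric mean of the two bounds for $G(\xi_j)$, we get

$$\zeta_jG(\xi_j)\le Ck^N\exp\Big(-\frac{N(\beta-1)}2\cdot\frac{\gamma-\xi_j}k\Big).$$

The points $\xi_j<\gamma$ lie in consecutive intervals of length $k$, so these terms sum to at most $Ck^N$.

Adding the three groups proves both assertions. ∎

*Proof of Theorem 4.1.* Fix $\varepsilon\in(0,1)$ with $2\varepsilon C_\Omega<1$, and let $\delta$ be given by Lemma 4.3. Suppose that $u$ solves $(P_\lambda)$, and put $\rho=\kappa(\Omega)>0$.

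If $\lambda$ is small, then $\rho\le1$ by Lemma 4.2. By Lemma 4.4, for small $\lambda$ we also have $\lambda|\Omega|\Psi_0(k)\le C\lambda\le\delta$ for all $k\le\rho$. Lemma 4.3 with $D=\Omega$ and Proposition 2.1(i) give

$$\rho^N\le C_\Omega\,m(\Omega)\le2\varepsilon C_\Omega\,\rho^N<\rho^N,$$

a contradiction. ∎

**Corollary 4.5.** *Let $f$ be given by (1.1). If $p<N'$, or $p=N'$ and $b>-N$, then $(P_\lambda)$ has a solution for every $\lambda\in(0,\lambda_1)$. In all other cases it has no solution for small $\lambda$.*

*Proof.* The first assertion is Theorem 1.1. For the second, let $p\ge N'$ and $g=\log f$. For large $t$ we have $(F-f/g')'=fg''/(g')^2>0$, and l'Hôpital's rule gives $F-f/g'\sim fg''/(g')^3$. Hence $\phi<g'$ and $\phi=g'+O(1/t)$.

It follows that $\phi'=\phi(g'-\phi)>0$ for large $t$, which is $(f_2)$. Since $t\phi=pt^p+O(1)$, the function $\Theta_0=f\phi^{N-1}e^{-t\phi/N'}$ is comparable at infinity to

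$$t^{\,b+p(N-1)}\exp\big((1-p/N')\,t^p\big).$$

This is bounded if $p>N'$, or if $p=N'$ and $b\le-N$. Apply Theorem 4.1. ∎

**Remark 4.6.** Some geometric hypothesis is necessary. On an annulus, radial functions in $W_0^{1,N}$ embed compactly into $L^\infty$. The mountain pass theorem then gives a solution for every nonlinearity (1.1) and every $\lambda\in(0,\lambda_1)$.

## 5. Uniqueness for small $\lambda$

This section answers (Q2).

**Theorem 5.1.** *Assume $(f_1)$, $(f_2)$ and $(A_S)$ for some $S>0$. Then $\|u\|_\infty\to0$ as $\lambda\to0$, uniformly over all solutions. If also $f(0)>0$ and $f$ is Lipschitz near $0$, then $(P_\lambda)$ has exactly one solution for every small $\lambda$.*

We first show, by an iteration of De Giorgi type, that a small component cannot contain a high peak. Let $L_1=2^{N+1}A$.

**Lemma 5.2.** *Assume $(f_2)$ and $(A_S)$ with $S>0$. There is $\delta_S>0$, depending only on $N$, $f$ and $S$, with the following property. Let $D$ be a component at level $s$, and let $\rho\in(0,1]$ satisfy*

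$$\kappa(D)\le\rho,\qquad\lambda|D|\le\delta_S\rho^N,\qquad s+2L_1\rho\le S.\tag{5.1}$$

*Then $u\le s+2L_1\rho$ in $D$.*

*Proof.* Take $\varepsilon=2^{-N-2}$. By Lemmas 4.3 and 4.4, we can choose $\delta_S$ so that (5.1) implies $m(D)\le2^{-N-1}\rho^N$.

Suppose that $x\in D$ and $u(x)>s+2L_1\rho$. Let $D'=D_{s+L_1\rho}(x)$. On $[s,s+L_1\rho]$ we have $\kappa_x\ge\kappa(D')$ and $m_x\le m(D)$. Theorem 3.1 therefore gives

$$L_1\rho\,\big(\kappa(D')^N-2^{-N-1}\rho^N\big)\le A\rho^{N+1},$$

that is, $\kappa(D')\le\rho/2$. By (2.4), $|D'|\le e^{-NL_1}|D|\le2^{-N}|D|$.

Thus $(D',\,s+L_1\rho,\,\rho/2)$ satisfies (5.1), and the quantity $s+2L_1\rho$ is unchanged. Iterating, we obtain components whose volumes tend to zero. All of them contain the nonempty open set $D_{s+2L_1\rho}(x)$, which is impossible. ∎

*Proof of Theorem 5.1.* Let $\rho=\max\{\kappa(\Omega),(\lambda|\Omega|/\delta_S)^{1/N}\}$. By Lemma 4.2, $\rho\to0$ uniformly as $\lambda\to0$. For small $\lambda$, Lemma 5.2 with $D=\Omega$ gives $\|u\|_\infty\le2L_1\rho$.

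Now let $f(0)>0$. For small $\lambda$, the compact map $v\mapsto(-\Delta_N)^{-1}(\lambda f(v))$ preserves $\{v\in C(\overline\Omega):0\le v\le1\}$. Schauder's theorem gives a solution.

For uniqueness, choose $\eta>0$ so that, on $[0,\eta]$, we have $f(0)/2\le f\le2f(0)$ and $f$ has a Lipschitz constant $K$ with $c:=2K\eta/f(0)<1$. For small $\lambda$, any two solutions $u,v$ take values in $[0,\eta]$. By the comparison principle there is a least $\theta\ge1$ such that $u\le\theta v$ and $v\le\theta u$.

Then $|u-v|\le(\theta-1)\eta$, so $f(u)\le(1+c(\theta-1))f(v)$. The same holds with $u$ and $v$ exchanged. Comparison gives $\theta\le(1+c(\theta-1))^{1/(N-1)}\le1+c(\theta-1)$, and hence $\theta=1$. ∎

## 6. Existence of singular solutions

We turn to (Q3). As in the radial construction of [9], the singular solution is obtained as a limit of regular ones.

**Theorem 6.1.** *Assume $(f_1)$ and $(f_2)$, that $f$ is supercritical, and that $\inf_{t>0}f(t)t^{1-N}>0$.*

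*(i) The set of all pairs $(\lambda,u)$ solving $(P_\lambda)$ is bounded in $\mathbb R\times W_0^{1,N}(\Omega)$. For each $\gamma>0$ it contains a pair with $\max u=\gamma$.*

*(ii) Let $(\lambda_n,u_n)$ be solutions with $\max u_n\to\infty$. There are $\lambda^*>0$, a nonempty compact set $\Sigma\subset\Omega$ of zero $N$-capacity, and a positive function $U\in W_0^{1,N}(\Omega)\cap C^1(\overline\Omega\setminus\Sigma)$ such that, along a subsequence,*

$$\lambda_n\to\lambda^*,\qquad u_n\to U\ \text{ weakly in }W^{1,N}_0(\Omega)\text{ and in }C^1_{\rm loc}(\overline\Omega\setminus\Sigma).$$

*Moreover $f(U)\in L^1(\Omega)$, and*

$$-\Delta_NU=\lambda^*f(U)\ \text{ in }\mathcal D'(\Omega),\qquad U(x)\to\infty\ \text{ as }\operatorname{dist}(x,\Sigma)\to0.$$

These hypotheses hold, for example, for (1.1) with $p>N'$.

*Proof.* We proceed in four steps.

*Step 1: Uniform bounds.* Fix a nonzero $\varphi\in C_0^\infty(\Omega)$ with $\varphi\ge0$. Testing the equation with $\varphi^Nu^{1-N}$ and using Young's inequality gives

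$$\lambda\int_\Omega f(u)u^{1-N}\varphi^N\le\int_\Omega|\nabla\varphi|^N.$$

Hence $\lambda\le\Lambda$ for a constant $\Lambda$. By Lemma 4.2, $\kappa(\Omega)\le\bar\kappa$ for a constant $\bar\kappa$.

Choose $q>N'$ such that $qF(t)\log^+F(t)\le tf(t)+C$ for all $t\ge0$, and fix $\theta\in(N'/q,1)$. Write $\tau=\tau_\Omega$. Distinguishing the cases $F(u)\ge e^{\theta\tau}$ and $F(u)<e^{\theta\tau}$, we have

$$F(u)\,\tau\le\theta^{-1}F(u)\log^+F(u)+\tau e^{\theta\tau}.$$

By Proposition 2.4, $\int_\Omega\tau e^{\theta\tau}\le C$. Corollary 3.2 therefore gives

$$\int_\Omega|\nabla u|^N=\lambda\int_\Omega uf(u)\le\frac{N'}{\theta q}\,\lambda\int_\Omega uf(u)+C.$$

Since $N'<\theta q$, both integrals are uniformly bounded. It follows that for all Borel sets $E\subset\Omega$ and all $T>0$,

$$\lambda\int_Ef(u)\le\Lambda|E|\max_{[0,T]}f+\frac CT.\tag{6.1}$$

So the functions $\lambda f(u)$ are equi-integrable.

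*Step 2: Solutions with prescribed maximum.* Let $\gamma>0$ and $\varepsilon\in(0,1)$. On $\{v\in C(\overline\Omega):0\le v\le\gamma\}$ consider the map

$$v\mapsto\frac{\gamma\,w}{\|w\|_\infty},\qquad w=(-\Delta_N)^{-1}(f(v)+\varepsilon).$$

It is continuous and compact, so it has a fixed point $u_\varepsilon$. This satisfies $-\Delta_Nu_\varepsilon=\lambda_\varepsilon(f(u_\varepsilon)+\varepsilon)$ and $\max u_\varepsilon=\gamma$. The first argument of Step 1 gives $\lambda_\varepsilon\le\Lambda$.

By the $C^{1,\theta}$ estimates [13], a subsequence converges in $C^1(\overline\Omega)$ as $\varepsilon\to0$. The limit has maximum $\gamma$, so the limiting parameter is positive. The limit is positive in $\Omega$ by the strong maximum principle. This proves (i).

*Step 3: For each $s>0$ there are $K_s,r_s>0$ such that every solution satisfies*

$$u(x)>K_s\quad\Longrightarrow\quad u>s\ \text{ in }B_{r_s}(x).\tag{6.2}$$

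Put $a=s+L\bar\kappa$ and $K_s=S=a+2L_1$. Recall that $(A_S)$ holds because $f$ is supercritical. By (6.1), there is $c>0$ such that every component $D$ at level $a$ with $|D|<c$ satisfies (5.1) with $\rho=1$. By Lemma 5.2, $u\le K_s$ in such a component.

Hence $u(x)>K_s$ forces $|D_a(x)|\ge c$. By Proposition 2.3, $D_a(x)$ lies in a ball centred at $x$ and contained in $D_s(x)$. This ball has volume at least $c$, which proves (6.2).

*Step 4: Passing to the limit.* Along a subsequence, $\lambda_n\to\lambda^*$, and $u_n\to U$ weakly in $W_0^{1,N}(\Omega)$ and almost everywhere. Let $\Sigma$ be the set of points of $\overline\Omega$ having no neighbourhood in which this subsequence is uniformly bounded. It is compact, and it is nonempty because $\max u_n\to\infty$.

Let $x\in\Sigma$ and $s>0$. By (6.2), $u_n>s$ in $B_{r_s/2}(x)$ for infinitely many $n$. Thus this ball lies in $\Omega$, and $U\ge s$ almost everywhere in it. So $\Sigma\subset\Omega$, and $U\ge s$ almost everywhere in the $r_s/2$-neighbourhood of $\Sigma$.

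The functions $\min\{U,s\}/s$ equal one near $\Sigma$ and have energy at most $Cs^{-N}$. Hence $\Sigma$ has zero $N$-capacity, and in particular zero measure.

Away from $\Sigma$, the local estimates of [13, 18] give $u_n\to U$ in $C^1_{\rm loc}(\overline\Omega\setminus\Sigma)$. The fields $|\nabla u_n|^{N-2}\nabla u_n$ are bounded in $L^{N'}(\Omega)$ and converge almost everywhere, so they converge weakly to $|\nabla U|^{N-2}\nabla U$. By (6.1) and Vitali's theorem, $\lambda_nf(u_n)\to\lambda^*f(U)$ in $L^1(\Omega)$. Therefore $-\Delta_NU=\lambda^*f(U)$ in $\mathcal D'(\Omega)$.

Since $U\in W_0^{1,N}(\Omega)$ is unbounded, $\lambda^*\ne0$, and so $f(U)\in L^1(\Omega)$. Finally, $U$ is a nonzero nonnegative supersolution, hence positive. ∎
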